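# The sharp Schatten range for scattering in the positive density Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borie, Hadama and Sabin proved scattering near Penrose stable homogeneous states of the Hartree equation in dimension $d\ge3$. Their theorem allows interactions with bounded Fourier transform, and data of critical Sobolev regularity in the Schatten class of exponent $2d/(d+1)$. We prove scattering, under weaker hypotheses, for every exponent $\alpha<2$ if $d=3$ and every $\alpha\le2$ if $d\ge4$. Beyond these ranges there are arbitrarily small data with no local solution in the corresponding classes. We also treat $d=2$, and for mildly regular backgrounds we obtain scattering in the Hilbert–Schmidt topology.

## 1. Introduction

### 1.1. Known results

We study
$$i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad \gamma(t)=g(D)+Q(t),\qquad Q(0)=Q_0, \tag{1.1}$$
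on $L^2(\mathbb R^d)$, where $D=-i\nabla$ and $\rho_\gamma(x)=\gamma(x,x)$. We write $g$ for $g(D)$ and $U_0(t)=e^{it\Delta}$. The Fourier transform is unitary, and $\|\cdot\|_r$ denotes the norm of the Schatten class $\mathfrak S^r$. Put
$$s=\tfrac d2-1,\qquad J=\langle D\rangle^s,\qquad \|Q\|_{\mathcal H^{s,r}}=\|JQJ\|_r .$$

To my knowledge, the best result at this critical regularity is the following theorem of Borie, Hadama and Sabin [BHS], which extends Hadama's result for $d=3$ [H]. Let $d\ge3$ and let $\hat w$ be even, continuous and bounded. Let $0\le g\in L^1$ satisfy $\langle\xi\rangle^{4s}g\in L^\infty$ and
$$\sup_{|\omega|=1}\int_0^\infty t\,|\hat g(t\omega)|\,dt<\infty, \tag{1.2}$$
and assume Penrose stability. Then small data in $\mathcal H^{s,2d/(d+1)}$ give global solutions with $\rho_Q\in L^2_tH^s_x$, and these scatter in $\mathcal H^{s,2d/(d-1)}$.

The other relevant results are these.

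- Lewin and Sabin [LS] treat $d=2$ and $Q_0\in\mathfrak S^{4/3}$, but need decay of $\hat w$. The method of [BHS] does not remove this restriction.
- Chen, Hong and Pavlović [CHP] consider Hilbert–Schmidt data for $d\ge3$. They need more than $d/2-1$ derivatives, and assumptions on $w$ that exclude $w=c\delta$ (see the discussion in [BHS]).
- Collot and de Suzzoni [CS1, CS2] treat data of a special form arising from random fields. For $d=2,3$ they allow $w$ to be a finite measure.
- The papers [Y, S, NY] prove decay rates and scattering for much smoother, localized data.

The exponent $2d/(d+1)$ is optimal for the bound $\rho_Q\in L^2_{t,x}$ [B+]; see [GHT] for the now complete classification of such Strichartz estimates. We show that it is not the threshold for scattering.

### 1.2. Results

Our hypotheses are as follows.

**(H1)** $\hat w\in L^\infty$ is real and even.

**(H2)** $0\le g\in L^1$ and $\langle\xi\rangle^{4s}g\in L^\infty$. Moreover $\int_Pg\,dS\le C$ for every direction and almost every affine hyperplane $P$ orthogonal to it.

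**(H3)** (Penrose stability.) With $\mathcal K(t,k)=2\hat w(k)\sin(t|k|^2)\hat g(2tk)$,
$$\operatorname*{ess\,inf}_k\ \inf_{\operatorname{Re}\lambda>0}\Big|1+\int_0^\infty e^{-\lambda t}\mathcal K(t,k)\,dt\Big|>0 .$$

By Fourier inversion, (1.2) makes the one-dimensional marginals of $g$ uniformly bounded and Lipschitz. So the hypotheses of [BHS] imply (H1)–(H3).

Call $\alpha$ *admissible* if
$$\alpha=\tfrac43\quad(d=2),\qquad \tfrac32\le\alpha<2\quad(d=3),\qquad \tfrac{2d}{d+1}\le\alpha\le2\quad(d\ge4).$$
For such $\alpha$ set
$$\sigma=\frac{d+1}2-\frac d\alpha,\qquad \frac1\beta=\frac1\alpha-\frac1d,\qquad \zeta(k)=|k|^\sigma\langle k\rangle^{s-\sigma}.$$
For $d\ge3$, admissibility means $0\le\sigma\le\frac12$ and $\sigma<s$. Our space of densities is
$$X(I)=L^2(I;\dot H^\sigma\cap\dot H^s)\subset L^2(I;L^d),\qquad \|f\|_{X(I)}=\|\zeta\hat f\|_{L^2(I\times\mathbb R^d)} .$$

Let $\Pi_N=\mathbf 1_{|D|\le N}$. For bounded $Q$, the operator $\Pi_NQ\Pi_N$ has a bounded continuous kernel, whose diagonal we denote by $\rho^N_Q$. A family $Q(t)$ *has density* $\rho_Q$ if $\rho^N_{Q(t)}\to\rho_Q$ as space-time distributions.

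A *solution* of (1.1) on an interval $I\ni0$ is a family with real density $\rho_Q\in X_{\rm loc}(I)$ such that
$$Q(t)=U_V(t)(g+Q_0)U_V(t)^*-g,\qquad V=w*\rho_Q .$$
Here $U_V$ is the unitary propagator of $-\Delta+V(t)$. By the usual Strichartz estimates, it exists and depends continuously on real $V\in L^2_tL^d_x$.

Some statements use the following regularity condition on $g$.

**(R$_\sigma$)** For $0<|k|\le1$ and almost every hyperplane $P\perp k$,
$$\int_P\langle q\rangle^{4s}|g(q+k)-g(q)|^2\,dS(q)\le C|k|^{1+2\sigma}.$$

This holds for all $\sigma\le\frac12$ if $|\nabla g|\lesssim\langle\xi\rangle^{-2d}$, for instance for a Fermi gas at positive temperature. Given (H2), condition (R$_0$) holds for every radial nonincreasing $g$ with Lipschitz marginals, because $g(q+k)-g(q)$ then has constant sign on $P$. This includes the Fermi ball for $d\ge3$.

**Theorem 1.** *Let $d\ge2$ and let $\alpha$ be admissible. Assume (H1)–(H3), and if $d=2$ assume also (R$_0$). There are $\varepsilon,C>0$ such that the following holds for every self-adjoint $Q_0$ with $\|Q_0\|_{\mathcal H^{s,\alpha}}\le\varepsilon$.*

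1. *There is a global solution with $\|\rho_Q\|_{X(\mathbb R)}\le C\|Q_0\|_{\mathcal H^{s,\alpha}}$. Every solution with the same datum is a restriction of it.*
2. *For $r=\beta$ we have $Q\in C(\mathbb R;\mathcal H^{s,r})$ and $\sup_t\|Q(t)\|_{\mathcal H^{s,r}}\le C\|Q_0\|_{\mathcal H^{s,\alpha}}$. There are $Q_\pm\in\mathcal H^{s,r}$ with*
$$\lim_{t\to\pm\infty}\|Q(t)-e^{it\Delta}Q_\pm e^{-it\Delta}\|_{\mathcal H^{s,r}}=0 .$$
3. *If (R$_\sigma$) holds, then statement 2 holds with $r=2$. If $\sigma=0$, then $Q\in C(\mathbb R;\mathcal H^{s,2})$ in any case.*

The case $d\ge3$, $\alpha=2d/(d+1)$ recovers the theorem of [BHS], and gives uniqueness without their additional decay assumption on $g$. For $d\ge4$ and regular $g$, the data, the solution and the scattering states all lie in the same Hilbert space $\mathcal H^{s,2}$. In dimension three this costs an arbitrarily small amount of extra regularity.

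**Theorem 2.** *Let $d=3$, and replace $s=\frac12$ by any $s\in(\frac12,1)$ in all the definitions above. Under (H1)–(H3) and (R$_{1/2}$), Theorem 1 holds with $\alpha=r=2$.*

**Theorem 3 (sharpness).** *Assume the hypotheses of Theorem 1 on $w$ and $g$, and let $X$ correspond to any admissible exponent.*

*(a) Let $d\in\{2,3\}$. There is $Q_*\ge0$ in $\mathcal H^{s,(d+1)/2}$ such that, for every $\epsilon>0$ and every real $V\in X_{\rm loc}$, the family $Q=U_V(g+\epsilon Q_*)U_V^*-g$ has infinite density. Precisely, for some $T>0$,*
$$\iint\phi\,\rho_Q^N\to+\infty\quad\text{for all nonzero }0\le\phi\in C_c^\infty((0,T)\times\mathbb R^d).$$
*In particular, the datum $\epsilon Q_*$ has no solution on any interval $[0,T]$.*

*(b) Let $d\ge4$. There is $Q_*\ge0$ in $\bigcap_{r>2}\mathcal H^{s,r}$ such that no datum $\epsilon Q_*$ with $\epsilon>0$ has a solution on any interval $[0,T]$.*

*(c) Let $d\ge4$ and assume (1.2). There is $w$ with $\hat w\in C_c$, satisfying (H1) and (H3), with the following property. For all $r>2$ and $T>0$ there are trace-class $Q_n\to0$ in $\mathcal H^{s,r}$ for which $w*\rho_{U_0Q_nU_0^*}$ is unbounded in $\mathcal D'((0,T)\times\mathbb R^d)$.*

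Part (c) shows that, for this class of interactions, the restriction $\alpha\le2$ does not come from the choice of $X$. The table summarizes the results for small data in $\mathcal H^{d/2-1,\alpha}$.

| Dimension | Scattering in [BHS] | Scattering here | Nonexistence here |
|---|---|---|---|
| $d=2$ | not covered | $\alpha\le4/3$ | $\alpha\ge3/2$ |
| $d=3$ | $\alpha\le3/2$ | $\alpha<2$ | $\alpha\ge2$ |
| $d\ge4$ | $\alpha\le2d/(d+1)$ | $\alpha\le2$ | $\alpha>2$ |

I do not settle the range $4/3<\alpha<3/2$ for $d=2$. Nor do I exclude that, for $d\ge4$, particular interactions allow $\alpha>2$ with densities outside $L^2$-based spaces.

### 1.3. Method

The fixed point for the density and the Dyson expansion come from [LS]. Factorizing potentials and using Christ–Kiselev arguments in Schatten classes follows [H, BHS]. The Hilbert–Schmidt bound (4.4) is from [CHP], and different regularities at low and high frequency were used in [CS1]. Cancellation in the quadratic term was exploited in [LS, CS2].

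There are three new ingredients.

- Lemma 5 transfers arbitrary $L^2_t$ Schatten bounds to the perturbed flow. It therefore applies to test functions of negative regularity and to the commutator $[V,g]$.
- Kwapień's theorem replaces the explicit factorized Leibniz rules of [BHS].
- Proposition 10 estimates the quadratic term, for $d\ge3$ without any smoothness of $g$. For $d=3$ it uses the Jacobi identity.

## 2. Notation and quoted results

It suffices to consider $t\ge0$. Indeed, time reversal with complex conjugation replaces $g(\xi)$ by $g(-\xi)$ and preserves the hypotheses. Write $X=X([0,\infty))$ and $\|f\|_{X'}=\|\zeta^{-1}\hat f\|_{L^2}$.

Let $\mathcal T$ be the span of the functions $\mathbf 1_I(t)v(x)$, where $I$ is a bounded interval and $\hat v\in C_c^\infty(\mathbb R^d\setminus0)$. It is dense in $X$. A *test function* is the restriction to $t\ge0$ of an element of $C_c^\infty(\mathbb R^{1+d})$. Since $\sigma<d/2$, test functions form a dense subspace of $X'$. Each of them can be approximated from $\mathcal T$ simultaneously in $X'$ and in $L^1_t(L^2_x\cap L^\infty_x)$.

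For a function $f(t,x)$, viewed as a multiplication operator, put
$$f_t=U_0(-t)f(t)U_0(t),\qquad A_f=\int_0^\infty f_t\,dt .$$

Let $b=2d/(d-1)$. Besides Hölder's inequality and complex interpolation for Schatten classes, we use four known results.

**(T1)** [FLLS] For orthonormal $(u_j)$ in $L^2(\mathbb R^d)$, $d\ge2$,
$$\Big\|\sum_j\nu_j|U_0(t)u_j|^2\Big\|_{L^2_tL^{b/2}_x}\lesssim\|\nu\|_{\ell^{(2d)'}} .$$

**(T2)** (Kwapień; see [P, Ch. 3].) An operator from a space of type 2 to a space of cotype 2 factors through a Hilbert space. In particular, every bounded $G:L^b\to L^{b'}$ equals $\mathsf L^*\mathsf R$ with $\mathsf L,\mathsf R:L^b\to\ell^2$ and $\|\mathsf L\|^2+\|\mathsf R\|^2\lesssim\|G\|$.

**(T3)** (Triangular truncation; [GK, Ch. III].) Let $B$ act on $L^2(\mathbb R_+;\ell^2)$ with operator-valued kernel $B(t,\tau)$. Let $[B]_<$ have kernel $\mathbf 1_{\tau<t}B(t,\tau)$. Then $\|[B]_<\|_c\le C_c\|B\|_c$ for $1<c<\infty$.

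**(T4)** (Fractional Leibniz rule; see [Li].) For $s\ge0$ and exponents in $(1,\infty)$ with $\frac1p=\frac1{p_i}+\frac1{q_i}$,
$$\||D|^s(vu)\|_{L^p}\lesssim\||D|^sv\|_{L^{p_1}}\|u\|_{L^{q_1}}+\|v\|_{L^{p_2}}\||D|^su\|_{L^{q_2}} .$$

## 3. Time-ordered products

In this section the families $e,f,T,L,R$ are strongly measurable, bounded and compactly supported in $t\ge0$. We identify a family $T(t):L^2\to\ell^2$ with the operator $T:L^2\to L^2(\mathbb R_+;\ell^2)$. For such a family, and for a family $e(t)$ of operators on $L^2$, define
$$\{T\}=\inf\big\{\|h\|_{L^4}:\ \|\mathbf 1_IT\|_{4d}\le\|h\|_{L^4(I)}\text{ for all intervals }I\big\},$$
$$[e]_r=\inf\Big\{\|h\|_{L^2}:\ \Big\|\int_Ie\,dt\Big\|_r\le\|h\|_{L^2(I)}\text{ for all intervals }I\Big\}.$$

The next lemma is a variant of the Christ–Kiselev argument [CK], in the partially orthogonal form of [BHS].

**Lemma 4.** *Let $2\le r<\infty$ and $\frac1c=\frac1r+\frac1{4d}$. The families $T(t)\int_0^te$ and $T(t)\int_t^\infty e$ belong to $\mathfrak S^c$, with norm $\lesssim\{T\}[e]_r$.*

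*Proof.* Take controlling functions $h_1$ for $T$ and $h_2$ for $e$. By homogeneity, assume that they have norm one. On an interval $[0,t_*]$ containing the supports of $T$ and $e$, consider the measure $(h_1^4+h_2^2+t_*^{-1})\,dt$. Bisect the interval repeatedly into halves of equal measure, and let $I_-,I_+$ be the left and right halves of $I$.

Up to a null set, $\{\tau<t\}$ is the disjoint union of the rectangles $I_-\times I_+$. Hence
$$T(t)\int_0^te=\sum_{j\ge0}\ \sum_{I\text{ of generation }j}B_I,\qquad B_I=\mathbf 1_{I_+}T\int_{I_-}e,\qquad \|B_I\|_c\lesssim2^{-3j/4}.$$
The $2^j$ operators of generation $j$ have orthogonal ranges, so $|\sum B_I|^2=\sum|B_I|^2$. With $c_0=\min(c,2)$ this gives
$$\Big\|\sum B_I\Big\|_c^{c_0}\le\sum\|B_I\|_c^{c_0}.$$
Here we used the triangle inequality in $\mathfrak S^{c/2}$ if $c\ge2$, and subadditivity of $A\mapsto\operatorname{Tr}A^{c/2}$ on positive operators if $c<2$.

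Since $1/c_0\le5/8$, generation $j$ contributes $O(2^{-j/8})$, which is summable. The second family is treated symmetrically. ∎

A *chain of length $m$* is a family
$$Y(t)=\int_{t>t_1>\dots>t_m>0}G_1(t_1)\cdots G_m(t_m)\,Y^0(t_m)\,dt_1\cdots dt_m,\qquad G_j(t)=L_j(t)^*R_j(t),$$
of one of two kinds.

- A *plain* chain has $Y^0=1$, and $Y=1$ if $m=0$. We set $|Y|=\prod_j\{L_j\}\{R_j\}$ and $\nu(Y)=\frac m{2d}$.
- A chain with *seed $f$ of exponent* $\tilde r\in[2,\infty)$ has $m\ge1$ and $Y^0(t)=\int_0^tf$. We set $|Y|=[f]_{\tilde r}\prod_j\{L_j\}\{R_j\}$ and $\nu(Y)=\frac m{2d}+\frac1{\tilde r}$.

**Lemma 5.** *Let $Y,Y'$ be chains of lengths $m,m'$. Then $\sup_t\|Y(t)\|\le C^m|Y|$. If $2\le r<\infty$, $1\le c<\infty$ and $\frac1c\le\frac1r+\nu(Y)+\nu(Y')$, then*
$$\Big\|\int_0^\infty Y'(t)^*e(t)Y(t)\,dt\Big\|_c\le C^{m+m'}[e]_r\,|Y|\,|Y'| .$$

*Proof.* For $m\ge1$ put $L=L_1$ and $S^0(t)=R_m(t)Y^0(t)$. Then
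$$Y(t)=L^*\mathbf 1_{[0,t]}S,\qquad S=[R_1L_2^*]_<\cdots[R_{m-1}L_m^*]_<\,S^0 .$$
By (T3), each truncated factor has $\mathfrak S^{2d}$ norm $\lesssim\{R_j\}\{L_{j+1}\}$. For a plain chain, $\|S^0\|_{4d}\le\{R_m\}$. For a seeded chain, Lemma 4 bounds $S^0$ by $C\{R_m\}[f]_{\tilde r}$ in the Schatten class with reciprocal exponent $\frac1{4d}+\frac1{\tilde r}$. This proves the first claim.

Use primes for the corresponding objects of $Y'$, and put
$$E(\tau)=\int_\tau^\infty e,\qquad \tilde L(\tau)=L(\tau)E(\tau)^*,\qquad \tilde L'(\tau)=L'(\tau)E(\tau).$$
If $m,m'\ge1$, Fubini's theorem shows that the integral equals $S'^*BS$, where $B$ has kernel $L'(\tau')E(\max(\tau,\tau'))L(\tau)^*$. Thus
$$B=[\tilde L'L^*]_<+\big([\tilde LL'^*]_<\big)^* .$$
By Lemma 4 and (T3), $B$ has norm $\lesssim[e]_r\{L\}\{L'\}$ in the class with reciprocal exponent $\frac1r+\frac1{2d}\in(0,\frac34]$. The reciprocal exponents of all the factors add up to $\frac1r+\nu(Y)+\nu(Y')$, so Hölder's inequality gives the claim.

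If $m'=0<m$ the integral is $\tilde L^*S$, and if $m=0<m'$ it is $S'^*\tilde L'$. The same count applies. The case $m=m'=0$ is immediate. ∎

## 4. Estimates for one potential

**Lemma 6.** *Let $V\in\mathcal T$, $\iota\in\{0,\pm1\}$ and $M<\infty$. Then $\Pi_MJ^\iota V_tJ^{-\iota}\Pi_M=L(t)^*R(t)$, where, uniformly in $M$ and in intervals $I$,*
$$\|\mathbf 1_IL\|_{4d}^4+\|\mathbf 1_IR\|_{4d}^4\lesssim\int_I\|V(t)\|_{\dot H^s}^2\,dt .$$

*Proof.* The embeddings $\dot H^s\subset L^d$ and $W^{s,b}\subset L^{2d}$, together with (T4), give
$$\|J(vu)\|_{L^{b'}}\lesssim\|v\|_{L^d}\|Ju\|_{L^b}+\|v\|_{\dot H^s}\|u\|_{L^{2d}}\lesssim\|v\|_{\dot H^s}\|Ju\|_{L^b}. \tag{4.1}$$
So $J^\iota vJ^{-\iota}:L^b\to L^{b'}$ has norm $\lesssim\|v\|_{\dot H^s}$ for $\iota=1$. The case $\iota=-1$ follows by duality, and $\iota=0$ by Hölder's inequality.

Apply (T2) to each of the finitely many values of $V(t)$. Put $R(t)=\mathsf R(t)U_0(t)\Pi_M$ and $L(t)=\mathsf L(t)U_0(t)\Pi_M$. With independent random signs $\epsilon_j$, Khintchine's inequality gives
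$$\sum_j\|\mathsf Rv_j\|^2=\mathbb E\Big\|\mathsf R\sum_j\epsilon_jv_j\Big\|^2\lesssim\|\mathsf R\|^2\Big\|\sum_j|v_j|^2\Big\|_{L^{b/2}} .$$
Let $(u_j)$ be a finite orthonormal system in the range of $\Pi_M$, and let $\nu_j\ge0$. By (T1),
$$\sum_j\nu_j\|\mathbf 1_IRu_j\|^2\lesssim\|V\|_{L^2(I;\dot H^s)}\|\nu\|_{\ell^{(2d)'}} .$$
By duality, $\|R^*\mathbf 1_IR\|_{2d}\lesssim\|V\|_{L^2(I;\dot H^s)}$. The same argument applies to $L$. ∎

For $V\in\mathcal T$, the operators $J^\iota V_tJ^{-\iota}$ are bounded uniformly in $t$. Chains built from Lemma 6 therefore converge strongly and boundedly as $M\to\infty$. Schatten norms are lower semicontinuous under weak convergence. Hence *Lemma 5 applies to chains with $G_j=J^\iota V^j_tJ^{-\iota}$, with $\{L_j\}\{R_j\}$ replaced by $C\|V^j\|_X$.* In the same way,
$$\|A_f\|_{2d}+\|JA_fJ^{-1}\|_{2d}\lesssim\||k|^s\hat f\|_{L^2},\qquad f\in\mathcal T. \tag{4.2}$$

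**Lemma 7.** *For $f\in\mathcal T$:*

*(a) $\|J^{-1}A_fJ^{-1}\|_{\alpha'}\lesssim\|f\|_{X'}$.*

*(b) $\|JA_fgJ\|_\beta\lesssim\|f\|_X$.*

*(c) $\|A_f\sqrt g\|_2+\|\sqrt gA_f\|_2\lesssim\||k|^{-1/2}\hat f\|_{L^2}$.*

*(d) Under (R$_\sigma$), $\|J[A_f,g]J\|_2\lesssim\|f\|_X$.*

*Proof.* In momentum space $A_f$ has kernel
$$A_f(p,q)=(2\pi)^{-d/2}\int e^{it(|p|^2-|q|^2)}\hat f(t,p-q)\,dt .$$
Put $p=q+k$. The quantity $|p|^2-|q|^2=2q\cdot k+|k|^2$ is constant on hyperplanes $P\perp k$. Plancherel's theorem in $t$ gives, for any weight $\mu\ge0$,
$$\iint|A_f(p,q)|^2\mu(p,q)\,dp\,dq\lesssim\int\frac{\|\hat f(\cdot,k)\|_{L^2_t}^2}{|k|}\Big(\operatorname*{ess\,sup}_{P\perp k}\int_P\mu(q+k,q)\,dS(q)\Big)dk. \tag{4.3}$$
This proves (c). For (d), use (R$_\sigma$) when $|k|\le1$. When $|k|\ge1$, use (H2) and the bound
$$\langle p\rangle^{2s}\langle q\rangle^{2s}|g(p)-g(q)|^2\lesssim\langle p-q\rangle^{2s}\big(g(p)+g(q)\big), \tag{$*$}$$
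which holds for all $p,q$.

For $d=2$, parts (a) and (b) follow from (4.2). Let $d\ge3$. We interpolate bounds with right sides $\|\zeta_0\hat f\|_{L^2}$ and $\|\zeta_1\hat f\|_{L^2}$ by using complex powers of $\langle D\rangle$ and the family $\hat f_z=(\zeta_0/\zeta_1)^{z-\theta}\hat f$. This family stays in $\mathcal T$, and the resulting weight is $\zeta_0^{1-\theta}\zeta_1^\theta$.

(a) Let $\frac{d-1}4<a<\frac{d-1}2$, and let $q'$ be the component of $q$ orthogonal to $k$. Both $|q|$ and $|q+k|$ are at least $|q'|$, and one of them is $\gtrsim|k|+|q'|$. Hence
$$\int_P\langle q\rangle^{-2a}\langle q+k\rangle^{-2a}\,dS\lesssim\langle k\rangle^{d-1-4a}.$$
By (4.3),
$$\|\langle D\rangle^{-a}A_f\langle D\rangle^{-a}\|_2\lesssim\big\||k|^{-1/2}\langle k\rangle^{\frac{d-1}2-2a}\hat f\big\|_{L^2}. \tag{4.4}$$
Interpolate (4.2) and (4.4) with $\theta=\frac{2(s+\sigma)}{d-1}\in(0,1]$. Since $\frac{1-\theta}{2d}+\frac\theta2=\frac1{\alpha'}$, we obtain
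$$\|\langle D\rangle^{-\theta a}A_f\langle D\rangle^{-\theta a}\|_{\alpha'}\lesssim\big\||k|^{-\sigma}\langle k\rangle^{s+\sigma-2\theta a}\hat f\big\|_{L^2}.$$
If $0<\sigma<s$, the choice $a=s/\theta$ lies in the allowed interval and gives (a).

If $\sigma=0$, any allowed $a$ has $\theta a<s$, which gives (a) for $f$ with frequencies $|k|\le2$. For frequencies $|k|\ge1$, use the result for some $\sigma>0$. Its Schatten exponent is smaller, and its weight is equivalent on that region.

(b) Put $\theta=\frac{2(s-\sigma)}{d-1}\in(0,1)$ and $a=2s/\theta\ge d-1$. From (4.3) and $\langle p\rangle\lesssim\langle k\rangle\langle q\rangle$,
$$\|JA_fJ^{-1}\langle D\rangle^{-a}\|_2\lesssim\big\||k|^{-1/2}\langle k\rangle^s\hat f\big\|_{L^2}.$$
Since $\frac{1-\theta}{2d}+\frac\theta2=\frac1\beta$, interpolation with (4.2) gives
$$\|JA_fJ^{-3}\|_\beta\lesssim\big\||k|^\sigma\langle k\rangle^{\theta s}\hat f\big\|_{L^2}.$$
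Finally, $\theta s\le s-\sigma$ and $J^4g$ is bounded. ∎

Apply Lemma 7 to $\mathbf 1_If$ for all intervals $I$, and use approximation for test functions. For $V\in\mathcal T$ and a test function $\phi$ we obtain, uniformly in $N$,
$$[\Pi_NJ^{-1}\phi_tJ^{-1}\Pi_N]_{\alpha'}\lesssim\|\phi\|_{X'},\qquad [JV_tgJ]_\beta\lesssim\|V\|_X,\qquad \big[J[V_t,g]J\big]_r\lesssim\|V\|_X. \tag{4.5}$$
The last bound holds with $r=\beta$, and also with $r=2$ under (R$_\sigma$).

## 5. Densities of the Dyson terms

From now on potentials are real. For $V\in\mathcal T$ we have $U_V=U_0W$, where
$$W=\sum_{n\ge0}W_n,\qquad W_n(t)=(-i)^n\int_{t>t_1>\dots>t_n>0}V_{t_1}\cdots V_{t_n}\,dt_1\cdots dt_n .$$
Our estimates allow different potentials in the different slots. They are therefore bounds on multilinear maps. They extend from $\mathcal T$ to $X$ by continuity, and they give difference estimates by telescoping.

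By Lemma 5,
$$\sup_t\|J^\iota W_n(t)J^{-\iota}\|\le(C\|V\|_X)^n. \tag{5.1}$$
For $V\in\mathcal T$ these families are norm continuous and eventually constant in $t$. Hence, for small $V\in X$, we still have $U_V=U_0W$, and $J^\iota WJ^{-\iota}$ is norm continuous on the compactified half-line $[0,\infty]$.

For a family $Z(t)$ write $\varrho^N[Z]=\rho^N_{U_0ZU_0^*}$, and write $\varrho[Z]$ for the limit when it exists. For a test function $\phi$, the operator $\Pi_N\phi_t\Pi_N$ is trace class and
$$\langle\varrho^N[Z],\phi\rangle=\int\operatorname{Tr}\big(\Pi_N\phi_t\Pi_NZ(t)\big)\,dt .$$
For fixed $N$, this is continuous in $Z$ for the norm $\sup_t\|Z(t)\|$. We also write $\operatorname{Tr}_gB=\operatorname{Tr}(\sqrt gB\sqrt g)$.

**Lemma 8.** *For $V\in\mathcal T$, the density $\varrho[W_mgW_n^*]$ exists and*
$$\langle\varrho[W_mgW_n^*],\phi\rangle=\int\operatorname{Tr}_g(W_n^*\phi_tW_m)\,dt .$$
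*If $m,n\le2$, it exists for every $V\in X$ and depends continuously on $V$ as a distribution.*

*Proof.* Let $\mathcal A$ be the space of bounded operators from $L^2$ to the Wiener algebra $\mathcal FL^1\subset C_b$. It contains $\sqrt g$. It is stable under left multiplication by $U_0(t)$, by $\Pi_N$ and by functions in $\mathcal FL^1$. The kernel of $Y\in\mathcal A$ lies in $L^\infty_xL^2_y$, so
$$\|\psi Y\|_2\lesssim\|\psi\|_{L^2}\|Y\|_{\mathcal A}. \tag{5.2}$$

For $V\in\mathcal T$, the operator $W_m$ shifts frequencies by a bounded amount. Since $g\in L^1$, it follows that $\Pi_NW_m\sqrt g\to W_m\sqrt g$ in $\mathcal A$, uniformly in $t$. Write $\phi(t)$ as a product of two bounded compactly supported functions and use (5.2). This gives the first claim.

Now let $\mathcal M=\mathcal A+\mathfrak S^2$. Since $\dot H^\sigma\subset\mathcal FL^1+L^2$, (5.2) gives
$$\|V_\tau Y\|_{\mathcal M}\lesssim\|V(\tau)\|_{\dot H^\sigma}\|Y\|_{\mathcal A}.$$
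Together with (4.2), this shows that left multiplication by $\int_IV_\tau\,d\tau$ has norm $\lesssim(1+|I|^{1/2})\|V\|_X$ on $\mathcal M$. Since
$$W_2(t)=-\int_0^t\Big(\int_\tau^tV_{t_1}\,dt_1\Big)V_\tau\,d\tau,$$
we obtain $\|W_m(t)\sqrt g\|_{\mathcal M}\lesssim(1+t)\|V\|_X^m$ for $m\le2$.

Consequently $|\langle\varrho^N[W_mgW_n^*],\phi\rangle|\le C_\phi\|V\|_X^{m+n}$, uniformly in $N$. The second claim follows from the density of $\mathcal T$. ∎

**Proposition 9.** *For $V\in X$, the following densities exist and satisfy*
$$\|\varrho[W_mQ_0W_n^*]\|_X\le C(C\|V\|_X)^{m+n}\|Q_0\|_{\mathcal H^{s,\alpha}}\qquad(m,n\ge0), \tag{5.3}$$
$$\|\varrho[W_mgW_n^*]\|_X\le(C\|V\|_X)^{m+n}\qquad(m+n\ge3). \tag{5.4}$$
*The same bounds hold for $\varrho^N$, uniformly in $N$. If $m+n\ge1$, the exponent $\alpha$ on the right of (5.3) can be replaced by $\tilde\alpha$, where $\frac1{\tilde\alpha}=\frac1\alpha-\frac1{2d}$.*

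*Proof.* Let $V\in\mathcal T$. Put $e=\Pi_NJ^{-1}\phi_tJ^{-1}\Pi_N$ and $Y'=JW_nJ^{-1}$.

For (5.3), take $Y=JW_mJ^{-1}$. The pairing with $\phi$ equals
$$\operatorname{Tr}\Big[\Big(\int Y'^*eY\,dt\Big)JQ_0J\Big].$$
Apply Lemma 5 and (4.5) with $r=\alpha'$. We may take $c=\alpha'$, and also $c=\tilde\alpha'$ if $m+n\ge1$.

For (5.4), by taking adjoints we may assume $m\ge n$, so that $m\ge2$. Then $Y=JW_mgJ$ is a chain of length $m-1$ with seed $JV_tgJ$ of exponent $\beta$. The pairing with $\phi$ is $\operatorname{Tr}\int Y'^*eY\,dt$. Lemma 5 applies with $c=1$, because
$$\frac1{\alpha'}+\frac1\beta+\frac{m+n-1}{2d}\ge\frac1{\alpha'}+\frac1\beta+\frac1d=1 .$$

Duality gives the bounds for $\varrho^N$, and they extend to $V\in X$ by continuity. Convergence as $N\to\infty$ holds when $V\in\mathcal T$ and $JQ_0J$ has finite rank. In (5.3) the operators are then trace class, and for (5.4) we use Lemma 8. The uniform bounds give convergence in general. ∎

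## 6. The linear and quadratic terms

Put $Z_n=\sum_{j=0}^nW_jgW_{n-j}^*$. For $V\in\mathcal T$ we have $\partial_tZ_n=-i[V_t,Z_{n-1}]$, with $Z_0=g$.

For $Z_1$, integrate the momentum kernel and use
$$\int e^{-i\tau(2q\cdot k+|k|^2)}\big(g(q)-g(q+k)\big)\,dq=-2i(2\pi)^{d/2}\sin(\tau|k|^2)\,\hat g(2\tau k).$$
This gives the formula of [LS]:
$$\widehat{\varrho[Z_1]}(t,k)=-2(2\pi)^{-d/2}\int_0^t\sin(\tau|k|^2)\,\hat g(2\tau k)\,\hat V(t-\tau,k)\,d\tau. \tag{6.1}$$
The kernel is bounded, so the right side defines a bounded operator on each $X([0,T])$. By Lemma 8, (6.1) holds for all $V\in X$. When $V=w*\rho$ it reads $\varrho[Z_1]=-\mathcal L\rho$, where $\mathcal L$ acts on each Fourier mode as time convolution with $\mathcal K(\cdot,k)$.

**Proposition 10.** *Assume (H2), and assume that $d\ge3$ or that (R$_\sigma$) holds. Then $\|\varrho[Z_2]\|_X\lesssim\|V\|_X^2$.*

By Lemma 8 it suffices to consider $V\in\mathcal T$.

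*Proof under (R$_\sigma$).* We have $JZ_2J=-(Y+Y^*)$, where
$$Y(t)=\int_0^tJV_{t_1}J^{-1}\int_0^{t_1}J[V_{t_2},g]J\,dt_2\,dt_1 .$$
By (4.5), this is a chain of length one with a seed of exponent 2. Since $\frac1{\alpha'}\ge\frac{d-1}{2d}$, we have $\frac1{\alpha'}+\frac1{2d}+\frac12\ge1$. Apply Lemma 5 with $c=1$ and $Y'=1$, as in Proposition 9. ∎

*Proof for $d\ge3$, without (R$_\sigma$).* By Lemma 8, $\langle\varrho[Z_2],\phi\rangle=-\Lambda(\phi,V,V)$, where
$$\Lambda(f^0,f^1,f^2)=\int_{t_0>t_1>t_2>0}\operatorname{Tr}_g\big[[f^0_{t_0},f^1_{t_1}],f^2_{t_2}\big]\,dt_0\,dt_1\,dt_2 .$$
For fixed $V\in\mathcal T$, this is continuous in $\phi\in L^1_t(L^2\cap L^\infty)$ by (5.2). So we may take $\phi\in\mathcal T$, and decompose all three functions into finitely many dyadic pieces.

Let $f^j\in\mathcal T$ have frequencies $|k|\sim K_j$ and $\|f^j\|_{L^2_{t,x}}=1$. Put $K=\min K_j$ and $K'=\max K_j$. Only frequencies with sum zero contribute to the trace. We may therefore assume that the two largest $K_j$ are comparable to $K'$.

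**Step 1.** We claim that
$$|\Lambda|\lesssim K^{s}K'^{-1/2}. \tag{6.2}$$
Let $u,v$ be functions with frequencies of size $K_u,K_v$. Then
$$\|\sqrt g\,uU_0(t)v\|_2\lesssim\min\big(|t|^{-1},K_u,K_v\big)^{d/2}\|u\|_{L^2}\|v\|_{L^2}. \tag{6.3}$$
Indeed, the kernel of $U_0(t)$ has modulus $(4\pi|t|)^{-d/2}$, which gives the first bound. For the second, apply (5.2) to the adjoint and use $\|\bar u\sqrt g\|_{\mathcal A}\lesssim\|\hat u\|_{L^1}$. For the third, use $\|\sqrt gu\|_2\|v\|_{L^\infty}$ and Bernstein's inequality.

Expand the commutators in $\Lambda$ into four terms $\operatorname{Tr}_g(f^i_{t_i}f^j_{t_j}f^l_{t_l})$. After taking an adjoint if necessary, the lowest frequency belongs to $f^i$ or $f^j$, and $K_l\sim K'$.

For fixed $t_i,t_j$, the variable $t_l$ ranges over an interval $I$. By Lemma 7(c),
$$\Big\|\int_If^l_{t_l}\,dt_l\,\sqrt g\Big\|_2\lesssim K'^{-1/2},$$
uniformly in $I$. Bound $\sqrt gf^i_{t_i}f^j_{t_j}$ by (6.3). Since $d\ge3$,
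$$\int_{\mathbb R}\min(|t|^{-1},K)^{d/2}\,dt\sim K^{d/2-1}=K^s .$$
Young's inequality in time gives (6.2).

**Step 2.** For $d=3$ we also claim that
$$|\Lambda|\lesssim K^{1/2}. \tag{6.4}$$
The momentum kernel of $[u,U_0(t)vU_0(-t)]$ at $(q+\xi,q)$ is
$$(2\pi)^{-d}\int e^{-2itq\cdot\eta}e^{-it|\eta|^2}\big(1-e^{-2it(\xi-\eta)\cdot\eta}\big)\hat u(\xi-\eta)\hat v(\eta)\,d\eta .$$
Plancherel's theorem in $q$ yields
$$\|[u,U_0(t)vU_0(-t)]\|_2^2=\frac4{(4\pi|t|)^d}\iint\sin^2(t\,k\cdot\eta)\,|\hat u(k)|^2|\hat v(\eta)|^2\,dk\,d\eta .$$
For $d=3$ the commutator therefore has Hilbert–Schmidt norm at most
$$C|t|^{-3/2}\min(1,|t|K_uK_v)\,\|u\|_{L^2}\|v\|_{L^2}.$$
The time integral of the prefactor is $\lesssim(K_uK_v)^{1/2}$.

Consider a term $\operatorname{Tr}_g[[f^i_{t_i},f^j_{t_j}],f^l_{t_l}]$ whose inner commutator contains the lowest frequency. Integrate first in $t_l$, using Lemma 7(c) and the boundedness of $g$. Then use Young's inequality in $t_i,t_j$. The term contributes $\lesssim(KK')^{1/2}K'^{-1/2}=K^{1/2}$.

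This proves (6.4) if $K=K_0$ or $K=K_1$. If $K=K_2$, the Jacobi identity
$$[[f^0,f^1],f^2]=[[f^0,f^2],f^1]-[[f^1,f^2],f^0]$$
reduces the integrand to two such terms. In both, the outer time variable still ranges over an interval when the other two are fixed. So (6.4) holds in all cases.

**Step 3.** Let $B(K,K')=K^sK'^{-1/2}$ for $d\ge4$, and $B(K,K')=K^{1/2}\langle K'\rangle^{-1/2}$ for $d=3$. We have shown that $|\Lambda|\lesssim B(K,K')$.

Since $\zeta$ is increasing and doubling, and the two largest frequencies are comparable,
$$\frac{\zeta(K_0)}{\zeta(K_1)\zeta(K_2)}\lesssim\frac1{\zeta(K)}.$$
Also $K^s/\zeta(K)=(K/\langle K\rangle)^{s-\sigma}$. We have $s-\sigma\ge\frac12$ for $d\ge4$, and $s-\sigma>0$ for $d=3$. Summing over dyadic $K$,
$$\sum_{K\le K'}\frac{B(K,K')}{\zeta(K)}\lesssim\begin{cases}\sum_{K\le K'}(K/K')^{1/2},&d\ge4,\\[2pt] \langle K'\rangle^{-1/2}\log(2+K'),&d=3.\end{cases}$$
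Both expressions are bounded uniformly in $K'$. Sum first over the lowest frequency, and then apply Cauchy–Schwarz to the two comparable ones. This gives
$$|\Lambda(f^0,f^1,f^2)|\lesssim\|f^0\|_{X'}\|f^1\|_X\|f^2\|_X$$
for all $f^j\in\mathcal T$. ∎

## 7. Proofs of Theorems 1 and 2

**Linear inversion.** We argue as in [BHS]. Given $F\in X$, divide its Laplace–Fourier transform by $1+\int_0^\infty e^{-\lambda t}\mathcal K(t,k)\,dt$. By (H3) and the Paley–Wiener theorem, the quotient is the transform of some $\rho\in X$ with $(1+\mathcal L)\rho=F$ and $\|\rho\|_X\lesssim\|F\|_X$.

Since $\mathcal K$ is bounded, this Volterra equation has a unique solution on each $[0,T]$. So $(1+\mathcal L)^{-1}$ is causal. It preserves real functions because $\mathcal K(t,-k)=\overline{\mathcal K(t,k)}$.

**Existence.** For small real $V\in X$ put
$$\mathcal N(V)=\sum_{m,n\ge0}\varrho[W_mQ_0W_n^*]+\sum_{n\ge2}\varrho[Z_n].$$
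The operator series converge in norm by (5.1), and the bounds of Proposition 9 are uniform in $N$. Hence $U_V(g+Q_0)U_V^*-g$ has density $\varrho[Z_1]+\mathcal N(V)$.

A small real $\rho\in X$ is therefore the density of a solution exactly when
$$\rho=\Phi(\rho):=(1+\mathcal L)^{-1}\mathcal N(w*\rho).$$
By (H1), convolution with $w$ is bounded on $X$. On a small ball of radius $\delta$, Propositions 9 and 10 give
$$\|\Phi(\rho)\|_X\le C\big(\|Q_0\|_{\mathcal H^{s,\alpha}}+\|\rho\|_X^2\big),\qquad \|\Phi(\rho)-\Phi(\tilde\rho)\|_X\le C(\varepsilon+\delta)\|\rho-\tilde\rho\|_X .$$
Choose $\delta$ small, and then $\varepsilon$ small. Then $\Phi$ is a contraction of this ball, and its fixed point satisfies $\|\rho\|_X\le2C\|Q_0\|_{\mathcal H^{s,\alpha}}\le\delta/2$.

**Uniqueness.** Let $\tilde\rho$ be the density of another solution, and suppose that $\|\tilde\rho\|_{X([0,T])}\le\delta$. By causality, both $\mathbf 1_{[0,T]}\tilde\rho$ and $\mathbf 1_{[0,T]}\rho$ are fixed points of the contraction $\mathbf 1_{[0,T]}\Phi$. They coincide, so in fact $\|\tilde\rho\|_{X([0,T])}\le\delta/2$. By continuity in $T$, we get $\tilde\rho=\rho$ on the whole interval of existence. The density determines $Q$.

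**Scattering.** Put $\Xi=g-W^*gW$. Then
$$JU_0^*QU_0J=(JWJ^{-1})\,J(Q_0+\Xi)J\,(JWJ^{-1})^*. \tag{7.1}$$
For small $V\in\mathcal T$, differentiation gives
$$J\big(\Xi(t)-\Xi(t')\big)J=-i\int_{t'}^t(J^{-1}WJ)^*\,J[V_\tau,g]J\,(J^{-1}WJ)\,d\tau .$$
Expand $W$ and apply Lemma 5 with $e=\mathbf 1_{[t',t]}J[V_\tau,g]J$ and $c=r$. By (4.5),
$$\|\Xi(t)-\Xi(t')\|_{\mathcal H^{s,r}}\lesssim\|V\|_{X([t',t])}. \tag{7.2}$$
This holds with $r=\beta$, and with $r=2$ under (R$_\sigma$). By (5.1) and lower semicontinuity, it extends to all small $V\in X$.

Thus $J\Xi J\in C([0,\infty];\mathfrak S^r)$. Since $\alpha\le r$, the right side of (7.1) also belongs to this space, with norm $\lesssim\|Q_0\|_{\mathcal H^{s,\alpha}}$. Its value at $t=\infty$ defines $JQ_+J$.

Finally, inequality $(*)$ and $g\in L^1$ give $\|J[v,g]J\|_2\lesssim\|v\|_{H^s}$. So if $\sigma=0$, then (7.2) holds with $r=2$ and an extra factor $|t-t'|^{1/2}$, without (R$_0$). This gives $Q\in C([0,\infty);\mathcal H^{s,2})$ and completes the proof of Theorem 1. ∎

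**Proof of Theorem 2.** Now $d=3$, $\frac12<s<1$, $\alpha=2$, $\sigma=\frac12$ and $\beta=6$. We check the places where the value of $s$ was used.

- The first inequality in (4.1) is unchanged. Its right side is $\lesssim\|v\|_{\dot H^{1/2}\cap\dot H^s}\|Ju\|_{L^b}$. So Lemma 6 and (4.2) hold with the norm of $X$ on the right.
- Lemma 7(a) follows from (4.4) with $a=s$, because $1-2s\le\frac12-s$.
- Lemma 7(b) follows from (4.2), because $\beta=2d$ and $J^2g$ is bounded.
- For Proposition 10 we use the proof under (R$_\sigma$).

Lemma 7(d), Section 5 and the arguments of this section are unchanged. ∎

## 8. Proof of Theorem 3

We use superpositions of coherent states, as in the counterexamples of [FLLS]. Fix $\varphi\ne0$ with $\hat\varphi\in C_c^\infty(\{|\xi|<1\})$, and set
$$\varphi_{y,v}(x)=e^{iv\cdot x}\varphi(x-y),\qquad \kappa_t=|U_0(t)\varphi|^2 .$$
Then $|U_0(t)\varphi_{y,v}|^2(x)=\kappa_t(x-y-2tv)$. Since $U_0(t)\varphi$ is a nonzero analytic function, $\kappa_t>0$ almost everywhere.

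**Reduction to the free density.** Let $Q_0\in\mathcal H^{s,\tilde\alpha}$, and let $V\in X_{\rm loc}$ be real. Choose $T\le1$ so that $\|V\|_{X([0,T])}$ is small. By Propositions 9 and 10 and by (6.1),
$$U_V(g+Q_0)U_V^*-g-U_0Q_0U_0^*\quad\text{has a density in }X([0,T]). \tag{8.1}$$
So it suffices to examine the density of $U_0Q_0U_0^*$.

**(a)** Here $\tilde\alpha\ge2\ge\frac{d+1}2$. For $Q_F=\iint F(y,v)\,|\varphi_{y,v}\rangle\langle\varphi_{y,v}|\,dy\,dv$ we have
$$\|JQ_FJ\|_r\lesssim\|\langle v\rangle^{2s}F\|_{L^r},\qquad 1\le r\le\infty .$$
For $r=1$ this follows from $\|J\varphi_{y,v}\|_{L^2}\lesssim\langle v\rangle^s$. For $r=\infty$ it follows from Plancherel's theorem in $y$, which gives
$$\iint\langle v\rangle^{-2s}|\langle J\varphi_{y,v},u\rangle|^2\,dy\,dv\lesssim\|u\|_{L^2}^2 .$$
Interpolation gives the other exponents.

Let $\Omega_v$ be the unit neighbourhood of the segment from $0$ to $-2v$. Take $Q_*=Q_F$ with
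$$F(y,v)=\frac{\mathbf 1_{|v|>3}\,\mathbf 1_{\Omega_v}(y)}{|v|^d\log|v|}.$$
Since $|\Omega_v|\sim|v|$, for $r=\frac{d+1}2$ we have
$$\|\langle v\rangle^{2s}F\|_{L^r}^r\lesssim\int_{|v|>3}\frac{|v|^{1-2r}}{(\log|v|)^r}\,dv=\int_{|v|>3}\frac{dv}{|v|^d(\log|v|)^r}<\infty .$$
So $Q_*\in\mathcal H^{s,(d+1)/2}$.

On the other hand, $\Pi_N\varphi_{y,v}=\varphi_{y,v}$ for $|v|\le N-1$. For $0\le t\le1$, the set $\Omega_v$ contains the unit ball around $-2tv$. Hence, for all $x$,
$$\rho^N_{U_0Q_*U_0^*}(t,x)\ge\int_{3<|v|<N-1}\frac{dv}{|v|^d\log|v|}\int_{|z|\le1}\kappa_t(x-z)\,dz\longrightarrow+\infty .$$
Together with (8.1), this proves (a).

**(b)** The space $X$ is largest for $\alpha=2$, so we may take $\alpha=2$. Then $\tilde\alpha>2$.

Put $Q^f=\int f(y)\,|\varphi_{y,0}\rangle\langle\varphi_{y,0}|\,dy$. The same interpolation gives $\|Q^f\|_{\mathcal H^{s,r}}\lesssim\|f\|_{L^r}$. The free evolution of $Q^f$ has density $\kappa_t*f$.

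Choose $\delta_0>0$ such that $\operatorname{Re}\hat\kappa_t(k)\ge c>0$ for $0\le t\le1$ and $|k|\le2\delta_0$. Take $Q_*=Q^f$ with
$$f(y)=\langle y\rangle^{-d/2}(1+\cos\delta_0y_1).$$
This function is nonnegative and belongs to $L^r$ for all $r>2$. Its Fourier transform behaves like $|k-\delta_0e_1|^{-d/2}$ near $\delta_0e_1$, so it is not square integrable there. Thus $\kappa_t*f\notin X([0,T])$ for any $T>0$. By (8.1), no solution exists.

**(c)** Let $\mathcal E$ be the Banach space of real, even, continuous functions $\hat w$ supported in $|k|\le\delta_0$, with the supremum norm. Fix a smooth nonzero $\chi\in\mathcal E$, and put $\hat w_\lambda=\chi(k)\cos(\lambda|k|^2)$. As $\lambda\to\infty$,
$$\|w_\lambda\|_{L^2}\sim1,\qquad \|w_\lambda\|_{L^\infty}\lesssim\lambda^{-d/2}.$$
Hence $\|w_\lambda\|_{L^p}\to\infty$ for every $1\le p<2$.

The closed, convex, symmetric sets $\{\hat w\in\mathcal E:\|w\|_{L^p}\le n\}$ therefore have empty interior. By Baire's theorem there is $\hat w\in\mathcal E$ with $w\notin L^p$ for all $p<2$. By (1.2), $\sup_k\|\mathcal K(\cdot,k)\|_{L^1}\lesssim\|\hat w\|_{L^\infty}$. So (H3) holds after multiplying $w$ by a small constant.

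Take a nonzero $0\le\eta\in C_c^\infty((0,\min(T,1)))$. Take a real even $\psi\in C_c^\infty(\mathbb R^d)$ with $\hat\psi\ne0$ on $|k|\le2\delta_0$. Then
$$\langle w*\kappa_t*f,\eta\psi\rangle=\int f(y)H(-y)\,dy,\qquad H=w*\psi*\int\eta(t)\kappa_t\,dt .$$
The Fourier transforms of the last two factors are smooth and do not vanish near the support of $\hat w$. Thus $w$ is the convolution of $H$ with a Schwartz function, and so $H\notin L^{r'}$.

Hence there are real $f_n\in C_c^\infty$ with $\|f_n\|_{L^r}\to0$ for which the pairing tends to infinity. Take $Q_n=Q^{f_n}$. ∎
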